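# A short proof of Ohsawa's theorem on symplectic Gaussian wave packet dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohsawa proved that symplectic Gaussian wave packet dynamics reproduces the quantum expectation values of position and momentum up to $O(\varepsilon^{3/2})$, for every $C^4$ potential that is bounded below and has bounded Hessian. We give a proof whose core takes about a page and constructs no approximate wave function. It applies one lowering operator to the exact solution, and uses one integration by parts and Gronwall's inequality. As a supplement, the same method gives sharp rates when the fourth derivatives are Hölder continuous.

## 1. Introduction

### The theorem

Throughout, $V\in C^4(\mathbb R^d)$ is real and bounded below, and its Hessian $D^2V$ is bounded. No global bound on the third or fourth derivatives is assumed. For $0<\varepsilon\le1$ put
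$$
\hat p=-i\varepsilon\nabla,\qquad \hat z=(x,\hat p),\qquad H=\tfrac12\hat p^2+V,\qquad U(t)=e^{-itH/\varepsilon}.
$$
Fix $q_0,p_0\in\mathbb R^d$ and complex $d\times d$ matrices $Q_0,P_0$ satisfying
$$
Q^TP-P^TQ=0,\qquad Q^*P-P^*Q=2iI. \tag{1}
$$
Let $\psi(t)=U(t)\psi_0$, where
$$
\psi_0(x)=c_\varepsilon\exp\Big\{\frac i\varepsilon\Big(\tfrac12(x-q_0)^TP_0Q_0^{-1}(x-q_0)+p_0\cdot(x-q_0)\Big)\Big\}
$$
and $c_\varepsilon\in\mathbb C$ is any constant making $\|\psi_0\|=1$. Here $\|\cdot\|$ is the $L^2$ norm. The inner product is linear in its second argument, and $\langle A\rangle=\langle\psi(t),A\psi(t)\rangle$, taken componentwise for vectors.

The symplectic Gaussian wave packet dynamics is
$$
\dot q=p,\qquad \dot p=-\nabla V(q)-\varepsilon F,\qquad \dot Q=P,\qquad \dot P=-D^2V(q)Q, \tag{2}
$$
with initial value $(q_0,p_0,Q_0,P_0)$, where
$$
F=\tfrac14\nabla_q\operatorname{tr}\big(\Sigma\, D^2V(q)\big)=\tfrac14\sum_{j,k}\Sigma_{jk}\,\partial_j\partial_k\nabla V(q),\qquad \Sigma=QQ^*.
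$$
Write $z=(q,p)$. Let $z^0=(q^0,p^0)$ solve the classical equations $\dot q^0=p^0$, $\dot p^0=-\nabla V(q^0)$ with $z^0(0)=z(0)$.

**Theorem 1** (Ohsawa [9, Theorem 1.1]). *For every $T>0$ there is $C_T$ such that, for $|t|\le T$ and $0<\varepsilon\le1$,*
$$
|\langle\hat z\rangle(t)-z(t)|\le C_T\,\varepsilon^{3/2},\qquad |\langle\hat z\rangle(t)-z^0(t)|\le C_T\,\varepsilon .
$$

### Previous results

Hagedorn [3, 4] proved that a Gaussian moving along $z^0$ approximates $\psi$ to order $\varepsilon^{1/2}$ in $L^2$.

The only previous proof of Theorem 1 that I know is Ohsawa's, which studies the difference between $\psi$ and the Gaussian with parameters (2). It derives evolution equations and error bounds for Hagedorn's excited wave packets. It then shows, by a cubic ladder-operator computation, that the leading residual is a combination of third excited states. Finally, it proves coupled position- and momentum-weighted estimates for the wave function error.

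For the related Dirac–Frenkel variational Gaussian, Lasser and Lubich [6, Theorem 3.5] proved an $O(\varepsilon)$ bound for observables. Burkhard, Dörich, Hochbruck and Lasser [1] improved this to $O(\varepsilon^2)$, allowing magnetic fields. They use Egorov's theorem and assume a smooth potential with all derivatives of order at least two bounded, so their result does not cover the hypotheses of Theorem 1.

### What is new

The main contribution is the proof in Section 3. It needs no wave function approximation, excited states, Gaussian integrals, tail estimates or pseudodifferential calculus. The only regularity it needs is $x\psi,\nabla\psi\in L^2$.

Let $a$ be the lowering operator attached to the trajectory (2). Its time derivative is a matrix multiple of the error made in linearizing the force, which is $O(w+\varepsilon)$ with $w=\min(|x-q|,|x-q|^2)$. One integration by parts gives
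$$
\|w\psi\|\le C(\varepsilon+\|a\psi\|),
$$
so Gronwall's inequality applies to the single quantity $\|a\psi\|$. The same integration by parts identifies the position covariance, and this finishes the proof.

The ingredients are classical. The operator $a$ is Hagedorn's [4]. Its conservation for quadratic Hamiltonians is an instance of the linear invariants of Malkin, Man'ko and Trifonov [7]. Following Heisenberg operators around a trajectory is Hepp's idea [5]. Gronwall bounds on a number of excitations are familiar from mean-field theory [10], and identity (7) below is a perturbed form of Stein's Gaussian identity [11].

Section 4, which is not needed for Theorem 1, proves the following refinement.

**Theorem 2.** *Under the same hypotheses, $\sup_{|t|\le T}|\langle\hat z\rangle-z|=o(\varepsilon^{3/2})$. If $D^4V$ is locally Hölder continuous with exponent $\alpha\in(0,1]$, this error is $O(\varepsilon^{(3+\alpha)/2})$, and the exponent is optimal for each $\alpha$. In particular, no exponent larger than $3/2$ is valid for all potentials in Theorem 1.*

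## 2. Three standard facts

Fix $T$. The constants in $\lesssim$ and $O(\cdot)$ are independent of $\varepsilon\in(0,1]$, $t\in[-T,T]$ and $x$. We usually suppress $t$. The following facts also underlie the proof in [9]. We prove them for completeness.

**(A) The solution of (2) exists on $[-T,T]$ and is $O(1)$.**

The vector field is $C^1$, so it suffices to bound the solution. The pair $(Q,P)$ is bounded because it solves a linear system with bounded coefficients. Differentiation shows that
$$
\tfrac12|p|^2+V(q)+\tfrac\varepsilon4\operatorname{tr}\big(P^*P+Q^*D^2V(q)Q\big)
$$
is conserved. Since $V$ is bounded below, this bounds $p$, and hence $q$.

**(B) At all times,**
$$
\bar QQ^T=\Sigma\ \text{ and }\ \bar PP^T\ \text{ are real},\qquad \operatorname{Im}(\bar QP^T)=I=-\operatorname{Im}(\bar PQ^T). \tag{3}
$$

The left sides in (1) have zero derivative along (2), so (1) persists. It says that
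$$
\begin{pmatrix}P^T&-Q^T\\-P^*&Q^*\end{pmatrix}\begin{pmatrix}\bar Q&Q\\ \bar P&P\end{pmatrix}=2iI_{2d}.
$$
The product in the opposite order is therefore also $2iI_{2d}$, which is (3).

**(C) Heisenberg's equations hold.** The functions $t\mapsto x\psi$ and $t\mapsto\hat p\psi$ are continuous in $L^2$, and
$$
\frac d{dt}U^*x\psi=U^*\hat p\psi,\qquad \frac d{dt}U^*\hat p\psi=-U^*(\nabla V)\psi .
$$
The routine check of domains is in the appendix.

## 3. Proof of Theorem 1

Put
$$
y=x-q,\qquad \eta=\hat p-p,\qquad a=P^Ty-Q^T\eta,\qquad w=\min(|y|,|y|^2).
$$
Since $\langle y\rangle$ and $\langle\eta\rangle$ are real, (3) gives
$$
\langle\hat z\rangle-z=\big(\langle y\rangle,\langle\eta\rangle\big)=\big(\operatorname{Im}(\bar Q\langle a\rangle),\ \operatorname{Im}(\bar P\langle a\rangle)\big). \tag{4}
$$
So we must show that $\langle a\rangle=O(\varepsilon^{3/2})$.

**Step 1. The equation for $a\psi$.** At time zero, $\eta\psi_0=P_0Q_0^{-1}y\psi_0$, so $a\psi_0=0$ by (1). Now differentiate using (2) and (C). The two terms $\pm P^T\eta$ cancel, leaving
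$$
\frac d{dt}U^*a\psi=U^*Q^Tr\psi,\qquad r=\nabla V(x)-\nabla V(q)-D^2V(q)y-\varepsilon F. \tag{5}
$$
The function $r$ satisfies
$$
|r|\lesssim w+\varepsilon,\qquad r=\tfrac12\sum_{j,k}\partial_j\partial_k\nabla V(q)\big(y_jy_k-\tfrac\varepsilon2\Sigma_{jk}\big)+O(|y|w). \tag{6}
$$
For $|y|\le1$ this is Taylor's theorem on a fixed compact set, by (A). For $|y|\ge1$, the bounded Hessian gives $|r+\varepsilon F|\lesssim|y|=w$, and also $|y_jy_k|\le|y|w$.

**Step 2. One integration by parts.** For every real Lipschitz function $g$,
$$
\langle gy\rangle-\tfrac\varepsilon2\Sigma\langle\nabla g\rangle=\operatorname{Im}\langle g\psi,\bar Qa\psi\rangle=O\big(\|g\psi\|\,\|a\psi\|\big). \tag{7}
$$
Indeed, $\bar Qa=\bar QP^Ty-\Sigma\eta$, so (3) gives
$$
\operatorname{Im}\big(\bar\psi\,\bar Qa\psi\big)=y|\psi|^2+\tfrac\varepsilon2\Sigma\nabla|\psi|^2 .
$$
Multiply by $g$ and integrate by parts. This is allowed because $g|\psi|^2\in W^{1,1}(\mathbb R^d)$ by (C).

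**Step 3. Gronwall's inequality.** Let $g_j=y_j\min(1,|y|^2)$. Then
$$
\sum_j g_jy_j=w^2,\qquad |g_j|\le w,\qquad |\nabla g_j|\le3\min(1,|y|^2)\le 3w\quad\text{a.e.}
$$
Take the $j$th component of (7) with $g=g_j$ and sum over $j$. Since $\langle w\rangle\le\|w\psi\|<\infty$, we obtain
$$
\|w\psi\|^2\lesssim(\varepsilon+\|a\psi\|)\,\|w\psi\|,\qquad\text{so}\qquad \|w\psi\|\lesssim\varepsilon+\|a\psi\|.
$$
By (5) and (6), therefore,
$$
\|a\psi\|(t)\lesssim\Big|\int_0^t\big(\varepsilon+\|a\psi\|(s)\big)\,ds\Big| .
$$
Gronwall's inequality yields
$$
\|a\psi\|\lesssim\varepsilon,\qquad \|w\psi\|\lesssim\varepsilon,\qquad \|y\psi\|\lesssim\varepsilon^{1/2}, \tag{8}
$$
where the last bound follows from $|y|^2\le w+w^2$.

**Step 4. Conclusion.** By (7) with $g=y_j$ and (8),
$$
\langle y_jy_k\rangle-\tfrac\varepsilon2\Sigma_{jk}=O(\varepsilon^{3/2}). \tag{9}
$$
Also $\langle|y|w\rangle\le\|y\psi\|\,\|w\psi\|\lesssim\varepsilon^{3/2}$. Hence $\langle r\rangle=O(\varepsilon^{3/2})$ by (6). Pairing (5) with $\psi_0$ and integrating gives
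$$
\langle a\rangle(t)=\int_0^tQ^T\langle r\rangle\,ds=O(\varepsilon^{3/2}). \tag{10}
$$
By (4), this proves the first estimate.

Finally, $\nabla V$ is Lipschitz and $F=O(1)$, so $|\dot z-\dot z^0|\lesssim|z-z^0|+\varepsilon$. Thus $|z-z^0|\lesssim\varepsilon$, and the second estimate follows from the first. ∎

## 4. Supplement: proof of Theorem 2

Fix $\chi\in C_c^\infty(\mathbb R^d)$ with $\chi\ge0$ and $\chi=1$ on the unit ball. By (4) and (10), the upper bounds will follow from a better estimate of $\langle r\rangle$.

By Theorem 1 and (8), any function of the form $\ell\cdot y+O(w)$ with $\ell=\ell(t,\varepsilon)=O(1)$ has expectation $O(\varepsilon)$. The entries of $\nabla r=D^2V(x)-D^2V(q)$ and of $\nabla(\chi(y)y_jy_k)$ have this form. Hence
$$
\langle\nabla r\rangle=O(\varepsilon),\qquad \big\langle\nabla(\chi(y)y_jy_k)\big\rangle=O(\varepsilon). \tag{11}
$$

**Third moments.** Apply (7) with $g=\chi(y)y_jy_k=O(w)$. By (8) and (11),
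$$
\langle\chi(y)y_jy_ky_l\rangle=O(\varepsilon^2). \tag{12}
$$

**Second moments.** Put $a^\dagger=P^*y-Q^*\eta$ and $f=Q^Tr$, so that $\|f\psi\|\lesssim\varepsilon$. As in (5), $\frac d{dt}U^*a^\dagger\psi=U^*\bar f\psi$. The product rule and an integration by parts give
$$
\begin{aligned}
\frac d{dt}\langle a_j^\dagger\psi,a_k\psi\rangle
&=\langle\bar f_j\psi,a_k\psi\rangle+\langle a_j^\dagger\psi,f_k\psi\rangle\\
&=\langle\bar f_j\psi,a_k\psi\rangle+\langle\bar f_k\psi,a_j\psi\rangle+i\varepsilon\big\langle(Q^T\nabla f_k)_j\big\rangle .
\end{aligned}
$$
Each term in the last line is $O(\varepsilon^2)$ by (8) and (11). Since $a\psi$ vanishes initially, $\langle a_j^\dagger\psi,a_k\psi\rangle=O(\varepsilon^2)$.

By (3), $2iy=\bar Qa-Qa^\dagger$. Together with (8), this gives $\langle y_j\psi,a_k\psi\rangle=O(\varepsilon^2)$. The identity in (7), with $g=y_j$, now improves (9) to
$$
\langle y_jy_k\rangle-\tfrac\varepsilon2\Sigma_{jk}=O(\varepsilon^2). \tag{13}
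$$

**The remainder.** Choose a closed ball containing all points within distance $1$ of $q(t)$, for all $|t|\le T$ and $\varepsilon\le1$. Let $\omega$ be the modulus of continuity of $D^4V$ on this ball. Write
$$
r=\tfrac12\sum_{j,k}\partial_j\partial_k\nabla V(q)\big(y_jy_k-\tfrac\varepsilon2\Sigma_{jk}\big)+\tfrac16\sum_{j,k,l}\partial_j\partial_k\partial_l\nabla V(q)\,\chi(y)y_jy_ky_l+R .
$$
For $|y|\ge1$ we have $|R|\lesssim|y|^2=w^2$. For $|y|\le1$, Taylor's theorem and the subadditivity of $\omega$ give
$$
|R|\lesssim\omega(|y|)|y|^3\le\omega(\sqrt\varepsilon)\big(1+\varepsilon^{-1/2}|y|\big)|y|^3=\omega(\sqrt\varepsilon)\big(|y|w+\varepsilon^{-1/2}w^2\big).
$$
Thus (8), (12) and (13) yield
$$
\sup_{|t|\le T}|\langle\hat z\rangle-z|\lesssim\sup_{|t|\le T}|\langle r\rangle|\lesssim\varepsilon^{3/2}\omega(\sqrt\varepsilon)+\varepsilon^2 .
$$
This proves both upper bounds.

**Optimality.** Let $d=1$ and $0<\alpha\le1$. Take
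$$
h(x)=\chi(x)|x|^{3+\alpha},\qquad V(x)=\tfrac12x^2+\int_0^xh(s)\,ds,\qquad (q_0,p_0,Q_0,P_0)=(0,0,1,i).
$$
This potential satisfies our hypotheses, and $D^4V$ is $\alpha$-Hölder. The solution of (2) has $z\equiv0$ and $Q=e^{it}$. By (8) and (9), for small $\varepsilon$,
$$
\langle x^2\mathbf 1_{|x|\le1}\rangle\ge\langle x^2\rangle-\|w\psi\|^2\ge\varepsilon/4 .
$$
Jensen's inequality then gives $\langle h\rangle\ge(\varepsilon/4)^{(3+\alpha)/2}$. By (C), $\frac{d^2}{dt^2}\langle x\rangle+\langle x\rangle=-\langle h\rangle$, with zero initial data. Hence, for $0<t\le\min(T,\pi)$,
$$
q(t)-\langle x\rangle(t)=\int_0^t\sin(t-s)\,\langle h\rangle(s)\,ds\ \ge\ (1-\cos t)\,(\varepsilon/4)^{(3+\alpha)/2}.
$$
So the exponent is optimal. Since $\alpha$ can be arbitrarily small, the last assertion follows too. ∎

## Appendix: proof of (C)

This is a standard regularization argument; see [2] for related rigorous forms of Ehrenfest's equations.

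We use one textbook theorem [8, Theorem X.28]: if $W\in L^2_{\rm loc}(\mathbb R^d)$ is bounded below, then $-\Delta+W$ is essentially self-adjoint on $C_c^\infty$. Thus $D(H)$ consists of the $u\in L^2$ for which the distribution $Hu$ lies in $L^2$. Moreover, the inequality
$$
\tfrac12\|\hat pu\|^2\le\langle u,Hu\rangle-(\inf V)\|u\|^2
$$
extends from $C_c^\infty$ to $D(H)$. Since $\psi_0\in D(H)$, the function $\hat p\psi(t)$ is continuous in $L^2$.

If $B$ is bounded and $B\psi(t)\in D(H)$, the product rule gives
$$
\frac d{dt}U^*B\psi=U^*\tfrac i\varepsilon[H,B]\psi. \tag{14}
$$

First take $B=b_n=n\arctan(x_j/n)$. In distributions,
$$
\tfrac i\varepsilon[H,B]\psi=(\partial_jb_n)\hat p_j\psi-\tfrac{i\varepsilon}2(\partial_j^2b_n)\psi .
$$
The right side is a continuous $L^2$-valued function of $t$, so $B\psi\in D(H)$ and we may integrate (14). As $n\to\infty$, we have $\partial_jb_n\to1$ and $\partial_j^2b_n\to0$ pointwise and boundedly. Fatou's lemma gives $x_j\psi\in L^2$, and dominated convergence gives
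$$
U^*x_j\psi=x_j\psi_0+\int_0^tU^*\hat p_j\psi\,ds .
$$
This proves the first equation and the continuity of $x\psi$.

Next take $B=-i\varepsilon(\tau_\delta-1)/\delta$, where $\tau_\delta u(x)=u(x+\delta e_j)$ and $0<\delta\le1$. Then
$$
\tfrac i\varepsilon[H,B]\psi=\tau_\delta\Big(\frac{V(x-\delta e_j)-V(x)}\delta\,\psi\Big).
$$
The quotient is $O(1+|x|)$ uniformly in $\delta$, so (14) applies again. As $\delta\to0$, the quotient tends to $-\partial_jV$, and $B\psi\to\hat p_j\psi$ in $L^2$. Integrating (14) and passing to the limit by dominated convergence proves the second equation. ∎
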